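# THE MULTIFRACTAL SPECTRUM AND LIMIT LAW OF THE EIGENVECTORS OF AN INTERMEDIATE QUANTUM MAP

Claude

*Autonomous unpublished manuscript*

We study the eigenvectors of the quantized interval exchange map with independent uniform phases, a standard model of a critical quantum system. For a rational parameter with denominator $b$, Martin, Giraud and Georgeot proposed the approximation $D_q\approx 1-q/b$ for the multifractal dimensions. We prove that for $b=2$ this formula is exact for typical eigenvectors when $0<q\le\sqrt2$, and that $D_q=(3/2-\sqrt2)q/(q-1)$ for larger $q$. We also obtain the limit law of the eigenvector intensities, which is that of a normalized Gaussian multiplicative chaos biased by its total mass. Both results rest on an exact formula for the distribution of an eigenvector in finite dimension.

**1. Introduction.** Given a unit vector $\psi\in\mathbb C^N$, the extent to which it is spread over its coordinates is commonly measured by the moments

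$$I_q=\sum_{j=0}^{N-1}|\psi_j|^{2q},\qquad q>0. \tag{1.1}$$

If $I_q=N^{-\tau(q)+o(1)}$ as $N\to\infty$, the numbers $D_q=\tau(q)/(q-1)$ are called the multifractal dimensions.

Two random unitary matrices mark the extreme cases. The eigenvectors of a diagonal matrix of random phases are localized, and $D_q=0$. Those of a Haar distributed matrix are uniform on the sphere, and $D_q=1$. At an Anderson transition, and in pseudointegrable systems, one expects an intermediate behavior in which $D_q$ varies with $q$. Computing this function is a central problem of the subject; see Evers and Mirlin [10].

A simple model for this behavior is the *intermediate map* of Giraud, Marklof and O'Keefe [12], which quantizes an interval exchange on the torus. In the random version of Bogomolny and Schmit [6], it is the unitary matrix

$$U_{jl}=\frac{e^{i\Phi_j}}{N}\,\frac{1-e^{2\pi i\alpha N}}{1-e^{2\pi i(j-l+\alpha N)/N}},\qquad 0\le j,l<N, \tag{1.2}$$

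where the $\Phi_j$ are independent and uniform on $[0,2\pi)$. It is also a Lax matrix of the Ruijsenaars–Schneider system [5]. For rational $\alpha$ with denominator $b$, Martin, Giraud and Georgeot [18] found, by simulation and a heuristic argument, that

$$D_q\approx 1-q/b \tag{1.3}$$

around $q=0$. Martin, García-Mata, Giraud and Georgeot [17] observed that this linear regime is unexpectedly wide even when the multifractality is strong. They also saw the typical exponent $\tau(q)$ become linear for large $q$. The value of (1.3) at $q=1$ agrees with a general conjecture of Bogomolny and Giraud [3]. However, the model has no evident perturbation expansion [4], and it has remained open whether (1.3) is exact on any interval.

We resolve this question for $b=2$, the most strongly multifractal case. First, we determine the typical exponent $\tau(q)$ for every $q>0$. Second, we identify the limit in distribution of the measure with weights $|\psi_j|^2$.

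Among related works, Fyodorov and Giraud [11] argued that the logarithm of a critical eigenvector behaves as a logarithmically correlated field, in general a non-Gaussian one. Our second result confirms this picture for (1.2) with $\alpha=1/2$, and shows that the field is then Gaussian in the limit. A parabolic spectrum was obtained in [7] for the zero mode of a Dirac operator in a random magnetic field, but that mode is the exponential of a Gaussian field by construction. Keating and Ueberschär [14] proved multifractality for an arithmetic point scatterer. Multiplicative chaos is known to arise from characteristic polynomials [21], counting statistics [16] and the circular $\beta$ ensemble [8]. We know of no earlier proof that it describes the bulk eigenvectors of a critical random matrix ensemble.

Section 2 defines the limit measure and Section 3 states the results. Section 4 derives the law of an eigenvector for finite $N$. The asymptotic results are proved in Section 5, with the help of four lemmas collected in Section 6. Section 7 concludes.

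**2. The model and the limit measure.** Let $\alpha=1/2$. For even $N$ the map degenerates to a permutation with phases, so we take $N=2n+1\ge3$ throughout. Then

$$U_{jl}=\frac{2e^{i\Phi_j}}{N(1+e^{i(x_j-x_l)})},\qquad x_j=\frac{2\pi j}{N}. \tag{2.1}$$

We shall see that the spectrum of $U$ is almost surely simple.

DEFINITION 2.1. Given $U$, choose one of its $N$ eigenvalues uniformly at random, and let $\psi$ be a corresponding unit eigenvector. We write $P$ and $E$ for the resulting probability and expectation, and put $\rho_N=\sum_j|\psi_j|^2\delta_{x_j}$.

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $|t|$ be the distance from $t$ to $0$ in $\mathbb T$. Unmarked integrals, convolutions and the pairing $\langle f,\varphi\rangle=\int f\varphi$ refer to the measure $dt/2\pi$. We call $t_j=2x_j$ the *nodes*. Since $N$ is odd, they run exactly once through the multiples of $2\pi/N$ in $\mathbb T$. Define

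$$K(t)=-\log|1-e^{it}|=\sum_{p\ge1}\frac{\cos pt}{p},\qquad K\varphi=K*\varphi,\qquad \mathcal E(\varphi)=\langle\varphi,K\varphi\rangle,$$

and let $K_L$ be the sum of the first $L$ terms of the series.

With independent standard normal variables $\xi_p,\xi_p'$, put

$$G_L(t)=\sum_{p=1}^L\frac{\xi_p\cos pt+\xi'_p\sin pt}{\sqrt p},\qquad \mu_L(dx)=e^{G_L(2x)-K_L(0)/2}\,\frac{dx}{2\pi}. \tag{2.2}$$

The measures $\mu_L$ form a nonnegative martingale, so they converge weakly almost surely. Their limit $\mu$ is a Gaussian multiplicative chaos in the sense of Kahane [13].

**3. Asymptotic properties of the eigenvectors.** All limits are taken as $N\to\infty$ through odd integers.

THEOREM 3.1. *For every $q>0$, $-\log I_q/\log N$ converges in probability to*

$$\tau(q)=\begin{cases}(q-1)(1-q/2),&0<q\le\sqrt2,\\ (3/2-\sqrt2)\,q,&q\ge\sqrt2.\end{cases}$$

Thus (1.3) holds exactly up to $q=\sqrt2$ and fails beyond that point, where $I_q$ is governed by the largest components. For example, the typical value of $D_2$ is $3-2\sqrt2$. Because $\psi$ is chosen uniformly, the theorem describes all but $o(N)$ of the eigenvectors, with probability tending to one.

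THEOREM 3.2. *For every bounded weakly continuous function $\Psi$ on the probability measures on $\mathbb T$,*

$$E\,\Psi(\rho_N)\to E\big[\mu(\mathbb T)\,\Psi\big(\mu/\mu(\mathbb T)\big)\big].$$

The limit has period $\pi$, which reflects the fact that $U$ shifts the index $j$ by $N/2$. The bias by $\mu(\mathbb T)$ comes from a Jacobian, and is already present for finite $N$.

COROLLARY 3.3. (a) *In probability,*

$$-\frac{\sum_j|\psi_j|^2\log|\psi_j|^2}{\log N}\to\frac12,\qquad -\frac{\log\max_j|\psi_j|^2}{\log N}\to\frac32-\sqrt2 .$$

(b) *The variable $\sum_j|\psi_j|^2e^{2ix_j}$ converges in distribution to the uniform law on the unit disc.*

The proofs proceed as follows. We first write $|\psi_j|^2$ as the squared modulus of a polynomial whose zeros have an explicit density. We then express exponential moments of the logarithm of this modulus as determinants, and evaluate them in a basis that nearly diagonalizes the relevant matrix. These moments are asymptotically Gaussian down to scale $N^{-1+\varepsilon}$, which is enough for second moment arguments.

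**4. Finite dimensional behavior.** Let $\mathbb D$ be the open unit disc. For $u=(u_1,\dots,u_n)\in\mathbb D^n$, define

$$h(t)=\prod_{k=1}^n|e^{it}-u_k|^2,\qquad \Delta(u)=\prod_{k<l}|u_k-u_l|^2\prod_{k,l}(1-u_k\bar u_l).$$

Let $P_*$, with expectation $E_*$, be the probability on $\mathbb D^n$ with density proportional to

$$\Delta(u)\prod_{k=1}^n w(u_k),\qquad w(z)=|z|^{-1}|1-z^N|^{-2}. \tag{4.1}$$

This function is integrable, since $\Delta$ contains the factors $1-|u_k|^2$. It is invariant under rotation by $2\pi/N$, so $c_N=E_*h(t_j)$ does not depend on $j$. Put

$$\hat h=h/c_N,\qquad M_N=\frac1N\sum_j\hat h(t_j)\delta_{x_j}.$$

PROPOSITION 4.1. *The spectrum of $U$ is almost surely simple. Moreover, $\rho_N$ has the law of $M_N/M_N(\mathbb T)$ under the probability $M_N(\mathbb T)\,dP_*$.*

PROOF. Every vector in $\mathbb C^N$ can be written uniquely as $\psi_j=e^{inx_j}a(x_j)$, with $a(x)=\sum_{|p|\le n}a_pe^{ipx}$. Since $2/(1+e^{i(x_j-x_l)})=\sum_{p=0}^{N-1}(-1)^pe^{ip(x_j-x_l)}$, the equation $U\psi=e^{i\vartheta}\psi$ reads

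$$e^{i(\Phi_j+n\pi-\vartheta)}a(x_j+\pi)=a(x_j),\qquad 0\le j<N. \tag{4.2}$$

The solution space is invariant under the antilinear involution $a(x)\mapsto\overline{a(x+\pi)}$. It is therefore spanned by elements of

$$\mathcal V=\{a:\ a(x+\pi)=\overline{a(x)}\},$$

a real space of dimension $N$. For $a\in\mathcal V$ with $a(x_j)\ne0$, the $j$th equation says that

$$\Phi_j=\vartheta-n\pi+2\arg a(x_j)\pmod{2\pi}. \tag{4.3}$$

If $a\in\mathcal V$ vanishes at $s\ge1$ of the points $x_j$, it also vanishes at their translates by $\pi$. It thus lies in a subspace of dimension $\max(N-2s,0)$. The corresponding phase vectors form a set of dimension at most $1+(N-2s-1)+s<N$. Hence, almost surely, no eigenvector in $\mathcal V$ has a zero component. If an eigenvalue were multiple, two independent solutions in $\mathcal V$ would take values at $x_0$ on the same real line, and a real combination would vanish there. This proves simplicity.

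By the area formula, the pair $(\vartheta,[a])$ in $\mathbb T\times\mathbb P(\mathcal V)$ has density proportional to the absolute Jacobian of the map (4.3). We now choose coordinates on $\mathbb P(\mathcal V)$. As a function of $z=e^{ix}$, an element of $\mathcal V$ has zeros invariant under $z\mapsto-1/\bar z$. So almost every $a$ is a real multiple of

$$\prod_{k=1}^ne^{-ix}(e^{ix}-z_k)(1+\bar z_ke^{ix}),\qquad z_k\in\mathbb D,$$

with the $z_k$ unique up to order. Putting $u_k=z_k^2$, we see that $|a(x)|^2$ is proportional to $h(2x)$. With $y=e^{2ix}$, differentiation gives

$$d\arg a(x)=ie^{ix}\sum_k\Big(\frac{dz_k}{y-u_k}-\frac{d\bar z_k}{1-y\bar u_k}\Big).$$

Expand the Jacobian along the column corresponding to $\vartheta$, whose entries equal one. By Cauchy's determinant formula, with $y_l=e^{it_l}$, the $j$th cofactor has modulus proportional to

$$\frac{\Delta(u)}{\prod_{l\ne j}h(t_l)}\prod_{l<l';\ l,l'\ne j}|y_l-y_{l'}|.$$

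The last product does not depend on $j$, and $\prod_lh(t_l)=\prod_k|1-u_k^N|^2$.

The cofactors have a common sign. Indeed, $\sum_j\overline{a(x_j)}\,\tilde a(x_j)=N\int\bar a\tilde a$ is real for $a,\tilde a\in\mathcal V$, so that $\sum_j|a(x_j)|^2\,d\arg a(x_j)=0$. The vector of cofactors is therefore a multiple of $(|a(x_j)|^2)_j$.

Thus the absolute Jacobian is proportional to $\Delta(u)\prod_k|1-u_k^N|^{-2}\sum_jh(t_j)$. Passing from $z_k$ to $u_k$ supplies the factors $|u_k|^{-1}$. $\square$

From now on we identify $P$ with $M_N(\mathbb T)\,dP_*$.

**5. Auxiliary results and proofs.** Put $X=\log h$, and note that $\int X=0$. Fix $\varepsilon\in(0,1)$ and $C_0>0$. We call $\varphi$ *admissible* if it is a real trigonometric polynomial of degree at most $N^{1-\varepsilon}$ with $\int|\varphi|\le C_0$. The letters $c$ and $C$ denote positive constants that do not depend on $N$. Both theorems will follow from the next proposition.

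PROPOSITION 5.1. *We have $c_N\asymp N^{1/2}$. Uniformly in admissible $\varphi$ and in nodes $t,s$:*

(a) $E_*e^{\langle X,\varphi\rangle}=(1+o(1))\,e^{\mathcal E(\varphi)/2}$;

(b) $E_*[\hat h(t)e^{\langle X,\varphi\rangle}]=(1+o(1))\,e^{\mathcal E(\varphi)/2+K\varphi(t)}$;

(c) $E_*[\hat h(t)\hat h(s)e^{\langle X,\varphi\rangle}]=\Theta\, e^{\mathcal E(\varphi)/2+K\varphi(t)+K\varphi(s)}$.

*In* (c), *$\Theta\le C/|t-s|$ if $t\ne s$, and $\Theta\le CN\log N$ if $t=s$. For each fixed $\delta>0$, $\Theta=(1+o(1))e^{K(t-s)}$ when $|t-s|\ge\delta$.*

5.1. *Proof of Proposition* 5.1. The notation introduced here is also used in Section 6. Write $\varphi(t)=\sum_p\varphi_pe^{ipt}$ and

$$\gamma(z)=-\sum_{p\ge1}\varphi_pz^p/p,\qquad g=e^\gamma,\qquad \theta(t)=\operatorname{Im}\gamma(e^{it}).$$

Then

$$e^{\langle X,\varphi\rangle}=\prod_k|g(u_k)|^2,\quad |g(e^{it})|=e^{-K\varphi(t)},\quad \theta'=-\frac{\varphi-\varphi_0}{2},\quad \mathcal E(\varphi)=\sum_{p\ge1}\frac{|\varphi_p|^2}{p}. \tag{5.1}$$

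In particular, $\int|\theta'|\le C$ and $\|\theta'\|_\infty\le CN$.

Parts (a), (b) and (c) correspond to $r=0,1$ and $2$, respectively. Put $D=2n+r$, and for $0\le m<D$ define

$$m^*=D-1-m,\qquad k_m=m-\frac{D-1}2,$$

$$H(x)=-\frac{\Gamma'}{\Gamma}\Big(\frac{x+1/2}N\Big),\qquad \lambda_m=H(m)-H(m^*),\qquad Z_r=\prod_{k_m<0}\lambda_m.$$

Let $\sigma$ equal $0$ on $[0,\frac15]$, $1$ on $[\frac25,\frac35]$ and $2$ on $[\frac45,1]$, with linear interpolation in between. Put $\sigma_m=\sigma(m/(D-1))$.

Lemmas 6.1 and 6.2, applied with $\varphi=0$, show that the integral of (4.1) is $n!(\pi/N)^nZ_0$ and that $c_N=Z_1/Z_0\asymp N^{1/2}$.

For general $\varphi$, we apply Lemma 6.1 in the basis of Lemma 6.3, with its matrix $A$ and vector $v(t)$. Let $A'$ and $\Lambda$ be the restrictions of $A$ and $\operatorname{diag}(\lambda_m)$ to the indices with $k_m\ne0$. An index is removed only when $r=1$, namely $m=n$. We have

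$$A'=|\Lambda|^{1/2}(\operatorname{sgn}\Lambda+\widetilde{\mathsf E})|\Lambda|^{1/2},$$

where $\widetilde{\mathsf E}$ is as in Lemma 6.3(c). Recall that $\log\det(I+S)=\operatorname{tr}S+O(\|S\|_{HS}^2)$ for small $S$. Also $\sum_{k_m\ne0}|\lambda_m|^{-1}\le CN\log N$ by Lemma 6.2. Hence

$$|\det A'|=(1+o(1))Z_r^2, \tag{5.2}$$

and for all vectors $a,b$ with entries bounded by one,

$$|a^*A'^{-1}b|\le CN\log N,\qquad a^*A'^{-1}b=a^*\Lambda^{-1}b+o(N). \tag{5.3}$$

Part (a) follows from (5.2) and Lemma 6.3(a).

For $r=1$, let $b$ and $v^\circ$ be the $n$th column of $A$ and the vector $v(t)$, each with its $n$th entry deleted. Since $A$ is singular, taking the Schur complement of $A'$ shows that the determinant in (6.1) has modulus

$$|\det A'|\,|g(e^{it})|^{-2}\,|v_n(t)-b^*A'^{-1}v^\circ|^2.$$

The last factor is $1+o(1)$, by (5.3) and Lemma 6.3(b) and (c). This proves (b).

For $r=2$, put $k(t,s)=v(t)^*A^{-1}v(s)$. By Lemma 6.1, $k(t,t)=0$, so the determinant in (6.1) has modulus $|\det A|\,|k(t,s)|^2|g(e^{it})g(e^{is})|^{-2}$. Therefore, by Lemma 6.2(b),

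$$\Theta=(1+o(1))\frac{Z_0Z_2}{Z_1^2}\frac{|k(t,s)|}{|e^{it}-e^{is}|}=(1+o(1))\frac\pi N\frac{|k(t,s)|}{|e^{it}-e^{is}|}. \tag{5.4}$$

This holds for all $t\ne s$ in $\mathbb T$. The derivative of $v$ has entries $O(N)$, so (5.3) gives $|\partial_sk(t,s)|\le CN^2\log N$. Letting $s\to t$ proves the bound for $t=s$.

Now let $t\ne s$ be nodes, and represent $d=s-t$ in $[-\pi,\pi]$. The series for $\Gamma'/\Gamma$ gives $1/\lambda_m=-N\beta(k_m/N)/k_m$, where

$$\beta(x)=\Big(2\sum_{l\ge0}\frac1{(l+D/2N)^2-x^2}\Big)^{-1}.$$

The function $\beta$ has two uniformly bounded derivatives on $|x|\le D/2N$, and $\beta(0)=\pi^{-2}+O(1/N)$. By (5.3) and Lemma 6.3(b),

$$|k(t,s)|=N\Big|\sum_m\frac{a_me^{ik_md}}{k_m}\Big|+o(N),\qquad a_m=\beta(k_m/N)e^{i(\sigma_m-1)(\theta(s)-\theta(t))}.$$

Since $\sigma_m=1$ for $|k_m|\le(D-1)/10$, both the maximum and the total variation of the sequence $(a_m-\beta(0))/k_m$ are $O(1/N)$. By summation by parts, replacing $a_m$ by $\beta(0)$ changes the sum by $O(1/(N|d|))$.

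The $k_m$ are half-integers, and the Fourier series of the square wave gives

$$\sum_m e^{ik_md}/k_m=i\pi\operatorname{sgn}d+O(1/(N|d|)).$$

Thus $|k(t,s)|=(N/\pi)\{1+O(1/(N|d|))+o(1)\}$. As $N|d|\ge2\pi$, the remaining assertions follow from (5.4). $\square$

5.2. *Proof of Theorem* 3.2. We use the truncation of thick points of Berestycki [2]. It was applied to asymptotically Gaussian fields in [16].

Let $F_W$ be the nonnegative kernel of Lemma 6.4, and put $X_W=X*F_W$. Let $X^L$ be the $L$th partial Fourier sum of $X$, and define $M_{N,L}$ as in (2.2), with $X^L$ in place of $G_L$. By Proposition 5.1(a), for fixed $L$, $X^L$ converges in distribution to $G_L$ under $P_*$.

Fix a continuous function $\chi:\mathbb T\to[0,1]$. We shall show that for every $\eta>0$,

$$\lim_{L\to\infty}\limsup_{N\to\infty}P_*\{|M_N(\chi)-M_{N,L}(\chi)|>\eta\}=0. \tag{5.5}$$

Let $R$ be a power of two and $N\ge R^2$. Let $\mathcal G(t)$ be the event that $X_W(t)\le\frac54\log W$ for all powers of two $W\in[R,N^{1/2}]$. Put

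$$\widetilde M=\frac1N\sum_j\chi(x_j)\hat h(t_j)1_{\mathcal G(t_j)}.$$

Proposition 5.1(b) with $\varphi=\frac14F_W(t-\cdot)$, together with Lemma 6.4, yields

$$E_*[\hat h(t)1\{X_W(t)>\tfrac54\log W\}]\le CW^{1/32+1/4-5/16}=CW^{-1/32}.$$

Summing over $W$,

$$E_*|M_N(\chi)-\widetilde M|\le CR^{-1/32}. \tag{5.6}$$

Next consider nodes at distance $d\le1/R$, and let $W$ be the largest power of two not exceeding $\min(1/d,N^{1/2})$. Proposition 5.1(c) with $\varphi=-\frac34F_W(t-\cdot)$ gives

$$E_*[\hat h(t)\hat h(s)1_{\mathcal G(t)}]\le C\Theta\, W^{9/32-3/2+15/16}=C\Theta\, W^{-9/32}.$$

The contribution of these pairs to $E_*\widetilde M^2$, including the diagonal, is therefore at most

$$C\sum_{1\le l\le N/R}\frac1l\max\Big(\frac lN,N^{-1/2}\Big)^{9/32}+CN^{-9/64}\log N\le CR^{-9/32}+o(1). \tag{5.7}$$

The other pairs contribute at most $CR$. With (5.6) and $\chi=1$, this shows that $M_N(\mathbb T)$ is uniformly integrable under $P_*$.

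For distant pairs we need a sharper estimate. Write $m_L(t)=e^{G_L(t)-K_L(0)/2}$, and let $\Xi$ be a bounded continuous function on the trigonometric polynomials of degree at most $L$. The convergence of Laplace transforms in Proposition 5.1(b) and (c) implies

$$E_*[\hat h(t)\Xi(X^L)]=E[m_L(t)\Xi(G_L)]+o(1), \tag{5.8}$$

$$E_*[\hat h(t)\hat h(s)\Xi(X^L)]=e^{(K-K_L)(t-s)}E[m_L(t)m_L(s)\Xi(G_L)]+o(1), \tag{5.9}$$

the latter for $|t-s|\ge1/R$. Both hold uniformly in the nodes, by compactness of $\mathbb T$.

For $B\ge1$, take a continuous function $\zeta$ with $1_{[0,B]}\le\zeta\le1_{[0,2B]}$ on $[0,\infty)$. Put

$$\zeta_N=\zeta(M_{N,L}(\chi)),\qquad S=E[\mu_L(\chi)^2\zeta(\mu_L(\chi))]\le4B^2,$$

and let $\eta_L=\sup_{|t|\ge1/R}|e^{K(t)-K_L(t)}-1|$. For fixed $R$, $\eta_L\to0$ as $L\to\infty$. We have $E_*[M_{N,L}(\chi)^2\zeta_N]\to S$. By (5.7) and (5.9),

$$\limsup_N E_*[\widetilde M^2\zeta_N]\le(1+\eta_L)S+CR^{-9/32}.$$

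By (5.6) and (5.8),

$$\liminf_NE_*[\widetilde M\,M_{N,L}(\chi)\zeta_N]\ge S-CBR^{-1/32}.$$

Combining these three relations,

$$\limsup_NE_*[(\widetilde M-M_{N,L}(\chi))^2\zeta_N]\le4B^2\eta_L+CBR^{-1/32}.$$

Also $\limsup_NP_*\{\zeta_N\ne1\}\le1/B$, by Markov's inequality. Using (5.6) again and letting $L$, then $R$, then $B$ tend to infinity, we obtain (5.5).

Since $\mu_L\to\mu$ almost surely, $M_N$ converges in distribution to $\mu$ under $P_*$. The function $m\mapsto m(\mathbb T)\Psi(m/m(\mathbb T))$, set to zero at $m=0$, is continuous on finite measures. The theorem now follows from Proposition 4.1 and uniform integrability. $\square$

5.3. *Proof of Theorem* 3.1. By the uniform integrability just proved, events whose $P_*$-probability tends to zero also have $P$-probability tending to zero. Moreover, $\log M_N(\mathbb T)$ is tight under $P$, because $P\{M_N(\mathbb T)<\eta\}\le\eta$.

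Put $S_q=\sum_jh(t_j)^q$, so that $I_q=S_q/(Nc_NM_N(\mathbb T))^q$. As $c_N\asymp N^{1/2}$, it suffices to prove that, in $P_*$-probability,

$$\frac{\log S_q}{\log N}\to\begin{cases}1+q^2/2,&q\le\sqrt2,\\ \sqrt2\,q,&q\ge\sqrt2.\end{cases} \tag{5.10}$$

We begin with the upper bound. Let $0<q<2$, $W=N^{1-\varepsilon}$, and let $t$ be a node. By Proposition 5.1 and Lemma 6.4,

$$E_*e^{qX_W(t)}\le CW^{q^2/2},\qquad E_*[h(t)^2e^{(q-2)X_W(t)}]\le CN^2(\log N)W^{q^2/2-2}.$$

Since $h^q=(e^{qX_W})^{1-q/2}(h^2e^{(q-2)X_W})^{q/2}$, Hölder's inequality gives

$$E_*S_q\le CN^{1+q^2/2+2\varepsilon}\log N.$$

Markov's inequality yields the upper bound in (5.10) for $q\le\sqrt2$. For larger $q$, use $S_q\le(S_{\sqrt2})^{q/\sqrt2}$.

For the lower bound, let $q<\sqrt2$. We use the multiscale second moment method of Kistler [15]; see also [1]. Choose $\eta>0$ with $q^2/2+q\eta<1$, and an integer $\nu\ge3$. Put

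$$\varepsilon=\frac1{\nu+1},\qquad \ell=\varepsilon\log N,\qquad W_i=e^{i\ell},\qquad Y_i=X_{W_i}-X_{W_{i-1}},\qquad Y=\sum_{i=2}^\nu Y_i.$$

By Proposition 5.1(a), the joint exponential moments of these variables at two points are, up to a factor $1+o(1)$, those of a centered Gaussian family. Lemma 6.4 gives the covariances of that family at points $t,s$ at distance $d$:

- The covariance of $Y_i(t)$ and $Y_j(s)$ is $O(1)$ if $i\ne j$, and also if $i=j$ and $d\ge1/W_{i-1}$.
- The variance of $Y_i(t)$ is $\ell+O(1)$, and that of $Y(t)$ is $\omega=(\nu-1)\ell+O(1)$.
- The covariance of $Y(t)$ and $Y(s)$ is $O(1/(W_1d))$.

Define

$$T=e^{-q^2\omega/2}\int e^{qY(t)}\,1\{Y_i(t)\le(q+\eta)\ell\text{ for }2\le i\le\nu\}.$$

We have $E_*T\to1$, because

$$e^{-q^2\omega/2}E_*e^{qY(t)+\eta(Y_i(t)-(q+\eta)\ell)}\le Ce^{-\eta^2\ell/2}.$$

In $E_*T^2$, the pairs with $d\ge W_1^{-1/2}$ contribute at most $1+o(1)$. Those with $W_1^{-1}\le d<W_1^{-1/2}$ contribute $O(W_1^{-1/2})$.

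Divide the remaining pairs into classes $i=1,\dots,\nu-1$, defined by $1/W_{i+1}\le d<1/W_i$, with no lower limit in the last class. In class $i$, use the indicator to bound $Y_2(t)+\dots+Y_{i+1}(t)$ by $i(q+\eta)\ell$. The other increments at $t$ have bounded covariance with $Y(s)$. So this class contributes at most

$$C\exp\{-i\ell+iq(q+\eta)\ell-iq^2\ell/2\}=o(1).$$

Hence $T\to1$ in probability.

By Bernstein's inequality, $\|X_{W_1}\|_\infty$ is at most twice the maximum of $|X_{W_1}|$ over a grid of $O(e^\ell)$ points. At each point, $P_*\{|X_{W_1}(t)|>2\ell\}\le Ce^{-2\ell}$. Thus, with $W=W_\nu=N^{1-\varepsilon}$ and probability tending to one,

$$\int e^{qX_W}\ge Te^{q^2\omega/2-4q\ell}\ge cN^{q^2/2-8\varepsilon}. \tag{5.11}$$

It remains to return to the nodes. The product $h(\cdot)F_W(t-\cdot)$ has degree less than $N$, so Jensen's inequality gives

$$e^{X_W(t)}\le h*F_W(t)=\frac1N\sum_jh(t_j)F_W(t-t_j).$$

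If $q\ge1$, a second application of Jensen's inequality gives $\int e^{qX_W}\le S_q/N$. If $q<1$, subadditivity and the decay of $F_W$ give

$$\int e^{qX_W}\le S_q\int(F_W/N)^q\le CS_q/W.$$

In either case, (5.11) implies $S_q\ge cN^{1+q^2/2-9\varepsilon}$. As $\nu$ is arbitrary, (5.10) holds for $q<\sqrt2$.

Finally, for $q''<q'<\sqrt2$ we have $S_{q'}\le S_{q''}\max_jh(t_j)^{q'-q''}$. Hence $\max_jh(t_j)\ge N^{(q'+q'')/2-o(1)}$ in probability. Letting $q''\uparrow\sqrt2$, and using the upper bound on $S_{\sqrt2}$, we obtain

$$\log\max_jh(t_j)/\log N\to\sqrt2. \tag{5.12}$$

Since $S_q\ge\max_jh(t_j)^q$, this gives the lower bound for $q\ge\sqrt2$. $\square$

5.4. *Proof of Corollary* 3.3. (a) The function $q\mapsto\log I_q/\log N$ is convex. By Theorem 3.1, its derivative at $q=1$ therefore converges in probability to $-\tau'(1)=-1/2$. This is the first assertion, and the second follows from (5.12).

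(b) The image of $\mu$ under $x\mapsto2x$ is the chaos with covariance $K$, which does not depend on the regularization [2]. The main theorem of Chhaibi and Najnudel [8], with $\beta=4$, describes its law as follows. The normalized measure has independent, rotation invariant Verblunsky coefficients $a_0,a_1,\dots$, where $|a_j|^2$ is Beta$(1,2j+2)$. The total mass is

$$\prod_{j\ge0}(1-|a_j|^2)^{-1}\Big(1-\frac1{2j+2}\Big).$$

The first Fourier coefficient of the normalized measure is $a_0$, up to conjugation. Biasing by the total mass changes the density of $|a_0|^2$ from $2(1-x)$ to $1$. So $a_0$ becomes uniform on the disc, and Theorem 3.2 completes the proof. $\square$

**6. Technical lemmas.** We keep the notation of Section 5.1. For polynomials $Q,\tilde Q$ of degree less than $D$, put $Q^\#(z)=z^{D-1}\overline{Q(1/\bar z)}$ and

$$\mathcal A(Q,\tilde Q)=\frac N\pi\int_{\mathbb D}\big(Q\overline{\tilde Q}-\tilde Q^\#\overline{Q^\#}\big)|g|^2w\,d^2z.$$

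This is a Hermitian form. The integral converges because the expression in parentheses vanishes on the unit circle.

The first lemma uses de Bruijn's formula [9]. Pfaffians of a similar kind occur for the roots of real polynomials in [20].

LEMMA 6.1. *Let $Q_m=\sum_iR_{mi}z^i$, $0\le m<D$, be a basis, and put $A=(\mathcal A(Q_m,Q_{m'}))$. For distinct $s_1,\dots,s_r\in\mathbb T$, let $Y$ be the $D\times r$ matrix $(Q_m(e^{is_a}))$. Then*

$$\frac1{n!}\int_{\mathbb D^n}e^{\langle X,\varphi\rangle}\prod_{a=1}^rh(s_a)\,\Delta(u)\prod_kw(u_k)\,d^2u_k=\frac{(\pi/N)^n}{d_r|\det R|}\left|\det\begin{pmatrix}A&Y\\Y^*&0\end{pmatrix}\right|^{1/2}, \tag{6.1}$$

*where $d_0=d_1=1$ and $d_2=|e^{is_1}-e^{is_2}|$. If $r=1$, then $A$ is singular. If $r=2$ and $A$ is invertible, the diagonal of $Y^*A^{-1}Y$ vanishes.*

PROOF. All assertions are invariant under a change of basis, so take $Q_m=z^m$, and write $y_a=e^{is_a}$. Consider the $D\times D$ determinant with rows $(u_k^m)_m$ and $(\bar u_k^{m^*})_m$ for $1\le k\le n$, followed by the rows $(y_a^m)_m$. By Vandermonde's formula at the points $u_k$, $1/\bar u_k$ and $y_a$, it equals $d_r\Delta(u)\prod_ah(s_a)$, times a number of modulus one that does not depend on $u$.

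By (5.1) and de Bruijn's formula, $d_r$ times the left side of (6.1) is therefore the modulus of

$$\operatorname{Pf}\begin{pmatrix}S&Y\\-Y^T&0\end{pmatrix},\qquad S_{mm'}=\int_{\mathbb D}(z^m\bar z^{m'^*}-z^{m'}\bar z^{m^*})|g|^2w\,d^2z.$$

The square of this Pfaffian is the corresponding determinant. Reversing the order of the columns of $S$ gives $(\pi/N)A$, and $y_a^{m^*}=y_a^{D-1}\bar y_a^m$. This proves (6.1). The last two assertions hold because $S$ is skew-symmetric. $\square$

LEMMA 6.2. (a) *For entire functions $f=\sum f_jz^j$ and $\tilde f=\sum\tilde f_jz^j$, let*

$$\mathcal B(f,\tilde f)=\sum_{j\equiv j'\ (\mathrm{mod}\ N)}H(\max(j,j'))\,f_j\overline{\tilde f_{j'}}.$$

*Then $\mathcal A(Q,\tilde Q)=\mathcal B(gQ,g\tilde Q)-\mathcal B(g\tilde Q^\#,gQ^\#)$. If $\varphi=0$, the matrix of $\mathcal A$ in the monomial basis is $\operatorname{diag}(\lambda_m)$.*

(b) *We have $|\lambda_m|\ge c|k_m|/N$, $Z_1/Z_0\asymp N^{1/2}$ and $Z_0Z_2/Z_1^2\sim\pi/N$.*

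PROOF. (a) Expanding $(1-z^N)^{-1}$ and integrating in polar coordinates, we get for $\varrho<1$

$$\int_{|z|<\varrho}f\overline{\tilde f}\,w\,d^2z=\pi\sum_{j\equiv j'}f_j\overline{\tilde f_{j'}}\,s_\varrho(\max(j,j')),\qquad s_\varrho(j)=2\int_0^\varrho\frac{x^{2j}\,dx}{1-x^{2N}}.$$

The difference $s_\varrho(j)-s_\varrho(0)$ is $O(j)$, and tends to $(H(j)-H(0))/N$ as $\varrho\uparrow1$.

Next, $\sum_{j\equiv j'}f_j\overline{\tilde f_{j'}}$ is the average of $f\overline{\tilde f}$ over the $N$th roots of unity. This average is the same for the pairs $(gQ,g\tilde Q)$ and $(g\tilde Q^\#,gQ^\#)$. The terms involving $s_\varrho(0)$ and $H(0)$ thus cancel, which proves the formula.

If $g=1$, the only possible off-diagonal entries have $D=N+1$ and $\{m,m'\}=\{0,N\}$. For these the two terms cancel.

(b) Put $x=(m+1/2)/N$. The series for $\Gamma'/\Gamma$ gives

$$\lambda_m=\frac{D-1-2m}N\,\Omega\Big(x,\frac DN\Big),\qquad \Omega(x,y)=\sum_{l\ge0}\frac1{(l+x)(l+y-x)},$$

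which implies the first bound. The first two derivatives of $\log\Omega$ in $y$ are bounded for $0<x\le\frac12$ and $\frac23\le y\le\frac43$. Writing $i=n-m$, we obtain

$$\frac{Z_1}{Z_0}=e^{O(1)}\prod_{i=1}^n\frac{2i}{2i-1},\qquad \frac{Z_0Z_2}{Z_1^2}=e^{O(1/N)}\,\frac{\Omega(\frac12,1+\frac1N)}N\prod_{i=1}^n\Big(1-\frac1{4i^2}\Big).$$

The first product is of order $N^{1/2}$. The second tends to $2/\pi$ by Wallis' formula, and $\Omega(\frac12,1)=\pi^2/2$. $\square$

A quantity is called *negligible* if it is $O(N^{-a})$ for every $a$, uniformly in admissible $\varphi$.

LEMMA 6.3. *For large $N$ and admissible $\varphi$, there is a basis $(Q_m)$ with the following properties.*

(a) $|\det R|=(1+o(1))e^{-\mathcal E(\varphi)/2}$.

(b) *The function $v_m(t)=|g(e^{it})|Q_m(e^{it})$ equals $e^{imt+i(\sigma_m-1)\theta(t)}$, up to an error that is negligible together with its derivative.*

(c) *Put $\mathsf E=A-\operatorname{diag}(\lambda_m)$, and $\widetilde{\mathsf E}_{mm'}=\mathsf E_{mm'}/|\lambda_m\lambda_{m'}|^{1/2}$ for $k_m,k_{m'}\ne0$. Then*

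$$\|\widetilde{\mathsf E}\|_{HS}+\sum_m|\widetilde{\mathsf E}_{mm}|=O(N^{-\varepsilon/3}).$$

*If $r=1$, then also $\max_m|\mathsf E_{mn}|=O(N^{-1-\varepsilon/2})$.*

PROOF. Put $W=N^{1-\varepsilon}$ and $V=W\log^2N$. Since $|\varphi_p|\le C_0$, the trigonometric polynomials $\gamma$ and $\bar\gamma$ extend to the strip $|\operatorname{Im}t|\le1/W$ with modulus $O(\log N)$. Hence, for bounded $a$ and $b$,

$$\Big|\int e^{a\gamma+b\bar\gamma}e^{-ipt}\Big|\le N^Ce^{-|p|/W}. \tag{6.2}$$

Let $e_m(t)=e^{imt+i\sigma_m\theta(t)}$, and denote its $j$th Fourier coefficient by $e_{m,j}$. By (6.2), the coefficients with $|j-m|>V$ make negligible contributions to all the sums below. Integration by parts and $\int|\theta'|\le C$ also give

$$|e_{m,j}|\le C/(1+|j-m|). \tag{6.3}$$

Define $Q_m$ as the projection of $e_m/g$ onto the frequencies $0,\dots,D-1$. If $\sigma_m=0$, then $e_m/g$ has no frequencies below $m$. If $\sigma_m=2$, then $e_m/g=e^{imt}/\bar g$ has none above $m$. In every case, therefore, the discarded frequencies are at distance at least $(D-1)/5$ from $m$.

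By (6.2), this proves (b). It also allows us to replace $gQ_m$ by $e_m$ in $\mathcal B$ with negligible error, since $|H(j)|\le C(N+j)$. As $\sigma_{m^*}=2-\sigma_m$, we have $Q_m^\#=Q_{m^*}$.

We next prove (a). The Gram matrix

$$\Sigma_{mm'}=\int e_m\bar e_{m'}=\int e^{i(m-m')t+i(\sigma_m-\sigma_{m'})\theta}$$

has unit diagonal. Because $|\sigma_m-\sigma_{m'}|\le C|m-m'|/N$, integration by parts shows that its off-diagonal entries are $O(1/N)$. They are negligible for $|m-m'|>2V$. Thus $\|\Sigma-I\|_{HS}^2=O(V/N)$ and $\det\Sigma\to1$. It follows that

$$|\det R|^2\det T_D\to1,$$

where $T_d$ is the $d\times d$ Toeplitz matrix with symbol $|g|^2$. In particular, the $Q_m$ form a basis.

For fixed $\varphi$, the strong Szegő theorem ([19], Chapter 6) and (5.1) give $\det T_d\to e^{\mathcal E(\varphi)}$ as $d\to\infty$. To make this uniform, recall that $\det T_{d+1}/\det T_d$ is the minimum of $\int|gQ|^2$ over polynomials of degree at most $d$ with $Q(0)=1$. This minimum is at least one. Taking for $Q$ a partial sum of $1/g$ and using (6.2), it is at most $1+N^Ce^{-d/W}$. Multiplying over $d\ge D$ yields $\det T_D=(1+o(1))e^{\mathcal E(\varphi)}$, which proves (a).

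For (c), Lemma 6.2 shows that, up to a negligible error,

$$A_{mm'}=\mathcal B(e_m,e_{m'})-\mathcal B(e_{m'^*},e_{m^*}). \tag{6.4}$$

This is negligible except in two cases: when $|m-m'|\le2V$, and when the indices lie within $3V$ of opposite ends of $[0,D-1]$.

Suppose first that $|m-m'|\le2V$. Only the terms with $j=j'$ then matter in $\mathcal B$. If $\min(m,m')\le D/6$, both functions are monomials, and $\mathcal B(e_m,e_{m'})=H(m)\delta_{mm'}$.

Otherwise the relevant $j$ lie in $[D/7,2N]$, where $H^{(i)}=O(N^{-i})$ for $i\le2$. Expand $H$ around $\bar m=(m+m')/2$. Parseval's identity gives

$$\Sigma^{(1)}_{mm'}:=\sum_j(j-\bar m)e_{m,j}\bar e_{m',j}=\frac{\sigma_m+\sigma_{m'}}2\int\theta'e_m\bar e_{m'},$$

which is bounded and vanishes for $m=m'$. For the remainder, use (6.3) and the inequality $(j-\bar m)^2\le V(|j-m|+|j-m'|)$, valid for the relevant $j$. We obtain

$$\mathcal B(e_m,e_{m'})=H(\bar m)\Sigma_{mm'}+H'(\bar m)\Sigma^{(1)}_{mm'}+O(VN^{-2}\log N). \tag{6.5}$$

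Applying these observations to both terms of (6.4) gives

$$\mathsf E_{mm}=O(VN^{-2}\log N),\qquad \mathsf E_{mm'}=O(1/N). \tag{6.6}$$

There is a further cancellation when $|k_m|\le D/20$. All four indices in (6.4) then have $\sigma=1$. Hence the relevant entries of $\Sigma$ equal $\delta_{mm'}$, and $\Sigma^{(1)}_{mm'}=\Sigma^{(1)}_{m'^*m^*}$. Also

$$H'(\bar m)-H'(D-1-\bar m)=O((|k_m|+V)/N^2).$$

Together with (6.5) and (6.6), this shows that for all $|m-m'|\le2V$,

$$|\mathsf E_{mm'}|\le C(|k_m|+V)N^{-2}\log N. \tag{6.7}$$

In the second case we may assume, by Hermitian symmetry, that $m',m^*\le3V$. Then $e_{m'}$ and $e_{m^*}$ are monomials, and $\sigma_m=\sigma_{m'^*}=2$. Up to a negligible error, (6.4) equals

$$\{H(m'+N)-H(m^*+N)\}\int e^{2i\theta}e^{-ipt},\qquad p=m'+m^*+2-r.$$

This is $O(|m'-m^*|/(N(1+p)))=O(1/N)$. As $|k_m|\asymp N$, (6.7) holds here too.

Finally, we sum these bounds, using $|\lambda_m|\ge c|k_m|/N$. The rows with $|k_m|\le4V$ contribute $O(V^2N^{-2}\log^4N)$ to $\|\widetilde{\mathsf E}\|_{HS}^2$. The other rows contain $O(NV)$ non-negligible entries, and for each of these $|k_{m'}|\ge|k_m|/2$. They contribute $O(VN^{-1}\log^2N)$. By (6.6), $\sum_m|\widetilde{\mathsf E}_{mm}|=O(VN^{-1}\log^2N)$. The bound on $\mathsf E_{mn}$ follows from (6.7), since only $|k_m|\le2V$ matters. $\square$

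For the last lemma, let $\kappa$ be the convolution square on $\mathbb R$ of a smooth, real, even function supported in $[-\frac12,\frac12]$, normalized so that $\kappa(0)=1$. For $W\ge1$, put $F_W(t)=\sum_p\kappa(p/W)e^{ipt}$.

LEMMA 6.4. *The kernel $F_W$ has degree at most $W$ and integral one, and $0\le F_W(t)\le C_aW(1+W|t|)^{-a}$ for every $a>0$. For $W\le W'\le\infty$ and $|d|\le\pi$,*

$$\sum_{p\ge1}\kappa(p/W)\kappa(p/W')\frac{\cos pd}p=\log\min(W,1/|d|)+O(1),$$

$$\sum_{p\ge1}\{\kappa(p/W')-\kappa(p/W)\}^2\frac{\cos pd}p=O\Big(\frac1{W|d|}\Big).$$

PROOF. The bounds on $F_W$ follow from Poisson summation, since the Fourier transform of $\kappa$ is nonnegative and rapidly decreasing.

Put $p_0=\min(W,1/|d|)$. For $p\le p_0$, the numerator in the first sum is $1+O(p/p_0)$, so these terms give $\log p_0+O(1)$. The other terms vanish if $p_0=W$. Otherwise, the coefficients of $\cos pd$ have total variation $O(1/p_0)$ on $p>p_0$. Since the partial sums of $\cos pd$ are $O(1/|d|)$, summation by parts bounds these terms by a constant.

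In the second sum, the coefficients of $\cos pd$ have total variation $O(1/W)$, and summation by parts applies again. $\square$

**7. Conclusions.** For the random intermediate map with parameter $1/2$, we have obtained the exact law of the intensities of a uniformly chosen eigenvector, their limit as a random measure, and all typical multifractal exponents of positive order. The law $D_q=1-q/2$ is exact up to $q=\sqrt2$, and $\tau(q)$ is linear thereafter. We have not treated negative $q$, or the exponents of the averages $EI_q$, which may be dominated by rare eigenvectors. The factorization in Section 4 uses the fact that the shift by $\pi$ is an involution, and the validity of (1.3) for denominators $b\ge3$ remains open.
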